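# Real perturbations of a Lattès map and the windows conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** We disprove the windows conjecture of Barreto, Hunt, Grebogi and Yorke for every number $k\ge2$ of positive Lyapunov exponents. In a typical smooth one-parameter family through a certain Lattès map of the sphere, the stable periodic windows are even dense near the origin.

## 1. Introduction

A *sink* of a smooth map is a periodic orbit whose multipliers lie in the open unit disc. The *windows* of a family $(F_a)_{a\in\mathbb R^n}$ are the components of the open set $W(F)$ of parameters for which $F_a$ has a sink. A chaotic attractor is *fragile* if arbitrarily small perturbations create sinks near it. In 1997, E. Barreto, B. Hunt, C. Grebogi and J. Yorke [BHGY] predicted how many parameters are needed to observe this fragility. Their conjecture may be summarized as follows.

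**Conjecture 1.1 (windows conjecture).** *Let $f$ be a smooth map with a fragile chaotic attractor, all of whose invariant measures have $k$ positive Lyapunov exponents. For a typical $n$-parameter family with $F_0=f$:*

1. *if $n<k$, some neighbourhood of $0$ is disjoint from $W(F)$;*
2. *if $n\ge k$, the set $W(F)$ is dense in a neighbourhood of $0$.*

The reasoning is that a window should surround parameters at which a cycle has $k$ vanishing multipliers, which imposes $k$ conditions. For interval maps, the abundance of windows is expressed by the density of hyperbolicity [KSS]. In higher dimension, numerical experiments do find windows to be scarce [BHGY], [AS].

It has been known since the work of S. Newhouse [Ne] and C. Robinson [Ro] that unfolding a dissipative homoclinic tangency gives intervals in which windows are dense. For non-invertible surface maps, robust tangencies were constructed by R. Bamón, J. Kiwi and J. Rivera-Letelier [BKR], and the typicality of infinitely many sinks was studied by P. Berger, S. Crovisier and E. Pujals [BCP]. These results start from a map which already has a saddle. They do not apply to Conjecture 1.1 when $k$ is the dimension of the phase space. To our knowledge, assertion 1 has remained open.

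Consider the Lattès map
$$f(z)=\frac1{2i}\Big(z+\frac1z\Big)$$
as a real map of the Riemann sphere $S$. It is topologically exact and has an ergodic invariant probability measure equivalent to area (see [Mi]). Each of its invariant measures has two positive exponents. Holomorphic perturbations of Lattès maps bifurcate strongly [BB], [Bi], but a holomorphic family has at least two real parameters. Our main result is that one real parameter suffices.

**Theorem 1.2.** *In the space of $C^\infty$ families $F:[-1,1]\times S\to S$ with $F_0=f$, there is an open and dense subset with the following property. For each of its elements there is $t_1>0$ such that $W(F)$ is dense in $(-t_1,t_1)$, and $F_t$ has infinitely many sinks for a residual set of $t\in(-t_1,t_1)$.*

The families obtained are also typical in the sense of measure (Remark 4.2). The two conditions on the multipliers are not met at the same time. We first make the determinant of a cycle vanish. Inside the small interval where this cycle is a dissipative saddle, we then use the same parameter to create a tangency.

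For arbitrary $k$, put
$$g(u,y)=4u-\frac2\pi\sin^2(2\pi y)\sin(2\pi u),\qquad h(y)=\frac{3\sin 2\pi y-\sin^3 2\pi y}2,$$
and define a map of $\mathbb T^k=\mathbb R^k/\mathbb Z^k$ by
$$f_k(u,y)=\big(g(u^1,y),\dots,g(u^{k-1},y),h(y)\big).$$

**Theorem 1.3.** *For every $k\ge2$, the map $f_k$ is topologically exact and each of its invariant measures has $k$ positive Lyapunov exponents. Let $F$ be a $C^2$ family with $F_0=f_k$, and let $X_y$ be the last component of $\partial_tF|_{t=0}$. If*
$$X_y(0,0)+(3\pi-1)X_y(0,\tfrac14)\ne0,$$
*then $W(F)$ accumulates at $0$ from both sides.*

Restricting a family to a line, we see that assertion 1 of Conjecture 1.1 fails for all $k\ge2$ and all $1\le n<k$. We do not obtain density of the windows for $k\geq3$, and we do not address assertion 2.

**Notations 1.4.** Distances and norms on $S$ are spherical unless a chart is specified. $B(E,r)$ is the $r$-neighbourhood of $E$. We write $X=\partial_tF|_{t=0}$, and $D$ is the differential in the phase variable. An *iterate* of the family is a family $F_t^n$ with $n$ independent of $t$.

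## 2. Sinks generated by a tangency

In this section $F_t$ is a smooth family of surface maps, not necessarily invertible. It has a periodic saddle $P_t$ whose multipliers $\nu,\lambda$ satisfy $|\nu|<1<|\lambda|$ and $|\nu\lambda|<1$. Such a saddle is called *dissipative*; we allow $\nu=0$.

The local invariant manifolds of $P_t$ depend smoothly on $t$. After straightening them, the return map becomes
$$R_t(x,y)=\big(xA(t,x,y),\;yB(t,x,y)\big).$$
Solve $y'=yB(t,x,y)$ in the form $y=y'\tilde B(t,x,y')$. Locally in $t$, we can fix $\theta<1$ and a small box $\mathcal B=[-\varepsilon,\varepsilon]^2$ on which $|\det DR_t|\le\theta$ and on which $xA$ and $y'\tilde B$ are $\theta$-Lipschitz for the sup norm.

We say that $P_t$ *unfolds a tangency* at $t_*$ if the following holds. An iterate $T_t$ of $F_t$ sends, for $t=t_*$, a point $(0,y_*)$ to a point $(x_*,0)$, both interior to $\mathcal B$. Moreover the second coordinate $\Delta(t,y)$ of $T_t(0,y)$ satisfies
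$$\Delta=\partial_y\Delta=0,\qquad \partial_t\Delta\ne0,\qquad\partial_y^2\Delta\ne0\qquad\text{at }(t_*,y_*).$$

For diffeomorphisms the next lemma is due to Gavrilov and Shilnikov [GS]. We include a proof because our maps have critical points.

**Lemma 2.1.** *If $P_t$ unfolds a tangency at $t_*$, there are parameters $t_m\to t_*$ such that $F_{t_m}$ has a sink whose distance to $P_{t_*}$ tends to $0$.*

*Proof.* Let $(x,y)\in\mathcal B$. By the contraction principle, the system
$$x_0=x,\quad y_m=y,\quad x_{j+1}=x_jA(t,x_j,y_j),\quad y_j=y_{j+1}\tilde B(t,x_j,y_{j+1})$$
has a unique solution in $\mathcal B$. It is an orbit of $R_t$ with $|x_j|\le\theta^j$ and $|y_j|\le\theta^{m-j}$, and its derivatives with respect to $(x,y)$ are bounded by $1$. Differentiation gives $|\delta x_{j+1}|\le\theta|\delta x_j|+C\theta^j$, and a symmetric inequality for $y_j$. Hence the functions $a=x_m$ and $b=y_0$ tend to $0$ with their first derivatives in $(x,y)$, uniformly in $t$.

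Differentiating $R_t^m(x,b)=(a,y)$, we find $b_y\ne0$ and
$$b_y\,DR_t^m=\begin{pmatrix}a_xb_y-a_yb_x&a_y\\-b_x&1\end{pmatrix}\longrightarrow\begin{pmatrix}0&0\\0&1\end{pmatrix}.$$
Consider the following three scalar equations in $(t,x,y)$:
$$T_t(a,y)=(x,b),\qquad b_y\operatorname{tr}\big(DR_t^m(x,b)\,DT_t(a,y)\big)=0.$$
They converge uniformly to the system $T_t(0,y)=(x,0)$, $\partial_y\Delta=0$, of which $(t_*,x_*,y_*)$ is a non-degenerate solution. By degree theory they have solutions converging to this point.

Each solution gives a fixed point of $R_t^m\circ T_t$ with trace $0$ and determinant $O(\theta^m)$. For large $m$ it is a sink. The points of its orbit with $j=\lfloor m/2\rfloor$ tend to the saddle. $\square$

## 3. Fast arcs in a perturbation of the Lattès map

The critical set of $f$ is $\mathcal C=\{1,-1\}$, and $\pm1\mapsto\mp i\mapsto0\mapsto\infty$. The postcritical set $\mathcal P=\{i,-i,0,\infty\}$ satisfies $f^{-1}(\mathcal P)=\mathcal P\cup\mathcal C$. The point $p=\infty$ is fixed with multiplier $2i$. The point $q=(2i-1)^{-1/2}$, for either choice of square root, is fixed with multiplier $-1-i$.

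A direct computation shows that $f$ multiplies the metric $|z(z^2+1)|^{-1/2}|dz|$ by $\sqrt2$. The density $\sigma$ of this metric with respect to the spherical one is bounded below, and continuous outside $\mathcal P$. Thus
$$|(f^n)'(z)|=2^{n/2}\,\sigma(z)/\sigma(f^n(z))\qquad\text{if }f^n(z)\notin\mathcal P.\tag{1}$$
By recurrence, both exponents of an ergodic measure other than $\delta_p$ equal $\frac12\log2$. Those of $\delta_p$ equal $\log 2$.

**Lemma 3.1.**

1. *If the orbit of $z$ avoids $\mathcal C$, then $\sup_n|(f^n)'(z)|=\infty$.*
2. *For each $\delta>0$ there is $N$ such that $|(f^N)'(z)|\ge4$ whenever $z,\dots,f^{N-1}(z)$ avoid $B(\mathcal C,\delta)$.*
3. *There are $c_0,\delta_0\in(0,1)$ such that $|(f^n)'(z)|\ge c_0$ whenever $f^n(z)\in B(\mathcal C,\delta_0)$.*

*Proof.* Assertion 3 follows from (1). Assertion 1 is clear for $z\in\mathcal P$. Otherwise the orbit never meets $\mathcal P$. Since $p$ is repelling, it leaves a fixed neighbourhood of $\mathcal P$ infinitely often, and (1) applies.

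By assertion 1 and compactness, $f$ is uniformly expanding on the set of points which never enter $B(\mathcal C,\delta)$. Some iterate therefore has derivative larger than $2$ on a neighbourhood of that set. This neighbourhood contains all points avoiding $B(\mathcal C,\delta)$ for long enough, which gives assertion 2. $\square$

Now let $F$ be a smooth family with $F_0=f$. After conjugating by a path of rotations, we assume $F_t(p)=p$. Let $w$ be a Koenigs coordinate at $p$, so that $f(w)=2iw$. We scale it so that $\{|w|\le4\}$ is a small disc around $p$.

**Lemma 3.2.** *As $t\to0$, uniformly for $2^m\le t^{-2}$ and $2^m|w|\le\frac12$,*
$$F_t^m(w)=(2i)^m\big(w+o(|w|)\big),\qquad DF_t^m=(2i)^m\big(I+o(1)\big),\qquad\partial_tF^m_t=O(m).$$

*Proof.* On $\{|w|\le1\}$ we have $DF_t=2i(I+O(t))$, $F_t(0)=0$ and $\partial_tF_t=O(|w|)$. Apply the chain rule and use $m|t|\to0$. $\square$

**Lemma 3.3.** *There is $a\in(0,1)$ with the following property for small $t\ne0$. If $r=\operatorname{dist}(z,\mathcal C)$ lies in $[|t|/a,a]$, there is an iterate $G_t$ of $F_t$ which, on $\overline B(z,r/4)$,*

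- *multiplies distances by at least $ar/(r^2+|t|)$;*
- *satisfies $|\partial_tG_t|\le1/\big(a(r^2+|t|)\big)$.*

*The intermediate images of this ball stay at distance at least $a$ from $\mathcal C$.*

*Proof.* In holomorphic charts at a critical point and at its image, $F_t(z)=z^2+O(t)$ in the $C^1$ sense. If $r$ and $|t|/r$ are small, $F_t^3$ therefore multiplies distances on the ball by at least $r/C$, and sends it into $\{|w|\le C(r^2+|t|)\}$. Let $m$ be the largest integer with $2^mC(r^2+|t|)\le\frac12$. By Lemma 3.2, $G_t=F_t^{m+3}$ is suitable. $\square$

The continuation $q_t$ of $q$ has non-real eigenvalues $\mu(t),\overline{\mu(t)}$, with $\mu(0)=-1-i$. There is no resonance, so Sternberg's theorem [St] gives a map $\Psi_t:\mathbb C\to S$, smooth in $(t,\zeta)$, such that
$$\Psi_t(0)=q_t,\qquad D\Psi_t(0)\text{ is invertible},\qquad F_t(\Psi_t(\zeta))=\Psi_t(\mu(t)\zeta).$$
Explicitly, $\Psi_t(\zeta)=\lim_jF_t^j\big(\chi_t(\mu(t)^{-j}\zeta)\big)$, where $\chi_t$ is a smooth family of charts in which $DF_t(q_t)$ is multiplication by $\mu(t)$. The convergence is geometric for all derivatives in $(t,\zeta)$. We take $\chi_0$ holomorphic. Then $\Psi_0$ is holomorphic and onto, and its critical values lie in $\mathcal P$.

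A *moving arc* is a smooth map $\gamma(t,s)\in S$, defined near $\{t_0\}\times J$ for a compact interval $J$, with $\partial_s\gamma\ne0$. Its *speed* is
$$v(\gamma)=\operatorname{dist}(\partial_t\gamma,\mathbb R\,\partial_s\gamma)=|\det(\partial_t\gamma,\partial_s\gamma)|/|\partial_s\gamma|.$$
If $G_t$ is a family of maps whose differentials expand all vectors by at least $L>0$ along $\gamma$, then
$$v(G_t\circ\gamma)\ge L\,v(\gamma)-|\partial_tG_t|.\tag{2}$$

We now fix $\delta\le\min(\delta_0,a/2)$ small and $K$ large, so that every $r\in[c_0K|t|/4,\,2\delta]$ satisfies
$$r\ge\frac{|t|}a,\qquad\frac{ar}{r^2+|t|}\ge\frac{32}{c_0},\qquad a^2c_0r\ge8|t|.\tag{3}$$
The constants $a,\delta,K$ remain valid for all nearby families.

**Definition 3.4.** A moving arc is *fast at $t_0\neq 0$* if $\operatorname{diam}\gamma(t_0,J)\ge K|t_0|$ and its speed is at least $1/|t_0|$ on $\{t_0\}\times J$.

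**Proposition 3.5.** *There is $t_1>0$ with the following property. If $0<|t_0|<t_1$ and $\gamma$ is fast at $t_0$, there are $n\geq0$ and $(t_*,s_*)$, with $t_*$ arbitrarily close to $t_0$, such that*
$$F_t^n(\gamma(t,s))=\Psi_t(Z(t,s))$$
*near $(t_*,s_*)$, where $Z$ is a local diffeomorphism with $Z(t_*,s_*)=0$.*

The first half of the proof is an argument of blender type, in the sense of Bonatti and Díaz [BD1]. The second half is a real version of a technique of Berteloot and Bianchi [BB]: graphs over the parameter space, built from contracting inverse branches, must meet a hypersurface which is nearly vertical.

*Proof.* Let $N$ be given by Lemma 3.1 for $\delta$. We take $\epsilon>0$ small in terms of $\delta$ and $N$, and then $t_1$ small. Let $E$ be an arc which is fast at $t_0$, of diameter $\rho\in[K|t_0|,\epsilon]$. We claim that an iterate of a subarc of $E$ is fast, with diameter at least $2\rho$. Moreover the subarc and its intermediate images stay at distance at least $\min(c_0\rho/8,\delta/2)$ from $\mathcal C$. To see this, pick $z\in E$.

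Suppose first that $z,\dots,f^{N-1}(z)$ avoid $B(\mathcal C,\delta)$. Then $F_{t_0}^N$ multiplies distances by at least $3$ on $\overline B(z,\epsilon)$, and the claim follows from (2).

Otherwise let $n<N$ be the first entry time into $B(\mathcal C,\delta)$. By Lemma 3.1(3) and (2), the arc $E'=F^n_{t_0}(E)\subset B(\mathcal C,2\delta)$ has diameter at least $c_0\rho/2$ and speed at least $c_0/(4|t_0|)$. Let $z'\in E'$ be farthest from $\mathcal C$, at distance $r$. Then $r\ge c_0\rho/4$, so (3) applies. The arc $E'$ has a subarc of diameter at least $c_0\rho/16$ inside $\overline B(z',c_0\rho/16)\subset\overline B(z',r/4)$. Apply the iterate of Lemma 3.3 to this subarc. By (2) and (3), its image has diameter at least $2\rho$ and speed at least
$$\frac1{r^2+|t_0|}\Big(\frac{arc_0}{4|t_0|}-\frac1a\Big)\ge\frac{c_0}{8|t_0|}\cdot\frac{ar}{r^2+|t_0|}\ge\frac4{|t_0|}.$$
This proves the claim.

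We apply the claim repeatedly, cutting the arc down to diameter $\epsilon$ whenever it is larger. After finitely many steps the diameter is always $\epsilon$. The nested subarcs of $J$ have a common point $s_0$. We obtain an iterate $\tilde\gamma$ of $\gamma$ with the following properties:

- its speed at $(t_0,s_0)$ is at least $1/|t_0|$;
- the $F_{t_0}$-orbit of $z_0=\tilde\gamma(t_0,s_0)$ stays at distance at least $\delta_1=\min(c_0\epsilon/8,\delta/2)$ from $\mathcal C$.

Note that $\delta_1$ does not depend on $t_0$.

Let $N'$ be given by Lemma 3.1 for $\delta_1/2$, and put $z_j=F_{t_0}^{jN'}(z_0)$. After decreasing $t_1$, there is $\rho_1>0$, independent of $t_0$, such that for all $|t|<t_1$ the map $F_t^{N'}$ has inverse branches
$$g_{j,t}:B(z_{j+1},\rho_1)\to B(z_j,\rho_1),\qquad g_{j,t_0}(z_{j+1})=z_j.$$
They are $\frac12$-Lipschitz, with $|\partial_tg_{j,t}|$ uniformly bounded.

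The iterated preimages of $q$ are dense, and they are regular because $q\notin\mathcal P$. Finitely many of them are $\rho_1/2$-dense, and these continue as smooth curves of regular preimages of $q_t$. For each $j$, choose such a curve $\eta_j(t)\in B(z_j,\rho_1)$ and put
$$y_j(t)=g_{0,t}\circ\dots\circ g_{j-1,t}(\eta_j(t)).$$
Then $y_j(t_0)\to z_0$, and $|y_j'|\le C$ with $C$ independent of $j$ and $t_0$. We assume $Ct_1<\frac14$.

Near $(t_0,s_0)$ the map $\tilde\gamma$ is a diffeomorphism. The first component $\tau$ of its inverse satisfies $|D\tau(z_0)|\le|t_0|$. For large $j$, the map $t\mapsto\tau(y_j(t))$ is therefore a contraction of an arbitrarily small interval around $t_0$. Its fixed point $t_*$ gives $\tilde\gamma(t_*,s_*)=y_j(t_*)$. This intersection is transverse, since the speed of $\tilde\gamma$ exceeds $C$. Finally, an iterate of $F_t$ is a local diffeomorphism at $y_j(t)$ and sends it to $q_t$. $\square$

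## 4. Density of the windows

We first describe the families to which Theorem 1.2 applies. Put
$$V=\partial_t\,w(F_t^3(1))\big|_{t=0}.$$
The other preimage of $q$ is $1/q$. Choose $\omega$ with $\Psi_0(\omega/\mu(0))=1/q$, so that $\Psi_0(\omega)=q$. For small $t$, there is a local diffeomorphism $\phi_t$, defined near $0$, such that $\Psi_t\circ\phi_t=\Psi_t$ and $\phi_0(0)=\omega$. The cubic form
$$Q_t(e)=\det\big(D\phi_t(0)e,\;D^2\phi_t(0)(e,e)\big)$$
measures how $\phi_t$ bends a line of direction $e$. The pull-back of the metric $\sigma$ by $\Psi_0$ is Euclidean, so $\phi_0$ is affine and $Q_0=0$. Our conditions are:

- **(G1)** $\bar\partial X(1)\ne0$.
- **(G2)** $V\ne0$, and no point of $(\mathbb RV\cup i\mathbb RV)\cap\{|w|\le1\}$ is an iterated preimage of $\mathcal C$ under $f$.
- **(G3)** $\frac d{dt}\arg\mu(t)\ne0$ at $t=0$.
- **(G4)** $\partial_tQ_t\not\equiv0$ at $t=0$.

The four quantities involved are continuous linear functions of $X$. The first three take arbitrary values when $X$ is modified near $1$ or near $q$.

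For the fourth, precompose $F_t$ with $\mathrm{id}+tY$, where $Y$ is supported near $1/q$ and has zero $1$-jet there. The points $\Psi_0(\omega/\mu(0)^j)$, $j\ge2$, differ from $1/q$ and converge to $q$. This modification therefore adds an arbitrary quadratic term to $\partial_t\phi_t|_{t=0}$.

Hence (G1)–(G4) fail only when $X$ lies in a countable union of proper closed subspaces. In particular they hold for a dense set of families.

**Proposition 4.1.** *Let $F$ satisfy (G1)–(G4), or be close enough to a given family which does. Then there is $t_1>0$ such that the parameters at which a dissipative saddle unfolds a tangency are dense in $(-t_1,t_1)$.*

*Proof of Theorem 1.2.* The families covered by Proposition 4.1 contain an open and dense set. Let $W_j$ be the open set of $t\in(-t_1,t_1)$ for which $F_t$ has at least $j$ sinks. Suppose that $W_j$ is dense, and take an interval on which $j$ given sinks persist. It contains a parameter at which a dissipative saddle unfolds a tangency. Lemma 2.1 gives nearby parameters with a sink passing arbitrarily close to this saddle. That sink is different from the $j$ given ones, so $W_{j+1}$ is dense. We conclude by induction and Baire's theorem. $\square$

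**Remark 4.2.** Conditions (G1)–(G4) exclude a Lebesgue null set of values of four linear maps of finite rank. There is thus a finite-dimensional space of vector fields along $f$ such that, for every $X$, almost every translate of $X$ in these directions satisfies them.

*Proof of Proposition 4.1.* We take $t_1$ so small that Proposition 3.5 applies, $\arg\mu$ is strictly monotone on $(-t_1,t_1)$, and $Q_t\not\equiv0$ for $0<|t|<t_1$. We shall decrease it again when needed. Fix an open interval $I\subset(-t_1,t_1)\setminus\{0\}$.

The following rescaling will be used twice. Let $Z$ and $(t_*,s_*)$ be as in Proposition 3.5, and put $r=|\mu(t_*)|$. The limit points of $(\mu(t_*)/r)^M$ as $M\to\infty$ form the closed group $\mathbb G(t_*)$ generated by $\mu(t_*)/r$. Let $\kappa\in\mathbb G(t_*)$ and let $M\to\infty$ along a sequence realizing $\kappa$. Write $(t,s)=(t_*,s_*)+r^{-M}(\alpha,\beta)$. Since $Mr^{-M}\to0$,
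$$\mu(t)^MZ(t,s)\longrightarrow\kappa(\alpha Z_t+\beta Z_s)\tag{4}$$
in $C^\infty_{\rm loc}$ in $(\alpha,\beta)$. Here $Z_t,Z_s$ are the partial derivatives at $(t_*,s_*)$. The proof has five steps.

*The critical set produces a fast arc.* Choose holomorphic charts at $1$ and $f(1)$ in which $f(z)=z^2$. The function $G(t,\xi)=t^{-2}\big(F_t(t\xi)-F_t(0)\big)$ extends smoothly to $t=0$, with
$$G(0,\xi)=\xi^2+a_1\xi+a_2\bar\xi,\qquad a_1=\partial X(1),\quad a_2=\bar\partial X(1)\ne0.$$
This is Whitney's unfolding of the branch point [Wh]. Its Jacobian $|2\xi+a_1|^2-|a_2|^2$ vanishes transversally on the circle $\xi(0,s)=(|a_2|e^{is}-a_1)/2$. This circle continues to a curve $\xi(t,s)$, and $c(t,s)=t\,\xi(t,s)$ is a critical point of $F_t$. Moreover
$$\partial_s\big[G(0,\xi(0,s))\big]=\tfrac i2|a_2|\big(|a_2|e^{2is}-a_2e^{-is}\big).$$
This vector vanishes for only three values of $s$, and its direction is not locally constant. On a suitable interval $J$ we can therefore write
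$$w\big(F_t^3(c(t,s))\big)=tV+t^2\Gamma(t,s),$$
where $\Gamma$ is smooth and $\partial_s\Gamma(0,s)$ is linearly independent of $V$ over $\mathbb R$.

At a small parameter $t_0\ne0$, this arc has speed bounded below and diameter comparable to $t_0^2$. Choose $m$ with $\frac18<2^m|t_0V|\le\frac14$. By Lemma 3.2 and (2), its image under $F^m_{t_0}$ has speed at least $c_1/|t_0|$ and diameter between $c_1|t_0|$ and $|t_0|/c_1$, for some $c_1>0$. This image lies within $o(1)$ of the compact set
$$\Sigma=(\mathbb RV\cup i\mathbb RV)\cap\{\tfrac18\le|w|\le\tfrac14\}.$$
By (G2) and Lemma 3.1(1), $\Sigma$ is covered by finitely many open sets, on each of which some iterate of $f$ has derivative larger than $4(K+1)/c_1$. Applying the corresponding iterate of $F_t$ gives an arc which is fast at $t_0$, for every small $t_0\neq 0$.

This is the only use of (G2). The constants $K,c_1$ and the finite cover serve for all nearby families. The other three conditions are open, so the rest of the proof also applies to those families.

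*A saddle with a zero multiplier.* Since $1\notin\mathcal P$, there is a fixed disc $U\subset\mathbb C$, whose centre is sent to $1$ by $\Psi_0$, on which $\Psi_t$ is a diffeomorphism for all small $t$. We use $U$ as a chart, and write $\zeta(t,s)$ for the point corresponding to $c(t,s)$. It is within $O(t)$ of the centre.

The first step and Proposition 3.5 give $t_*\in I$, $s_*$ and $n\geq 3$ such that $F_t^n(c(t,s))=\Psi_t(Z(t,s))$. Near $\zeta_*=\zeta(t_*,s_*)$, define a map $H_t$ with values near $0$ by $\Psi_t\circ H_t=F_t^n\circ\Psi_t$. Then
$$H_t(\zeta(t,s))=Z(t,s),\qquad\det DH_t(\zeta(t,s))=0.$$
Thus $DH_{t_*}(\zeta_*)$ has rank one and image $\mathbb RZ_s$. The group $\mathbb G(t_*)$ contains a non-real number, so we can choose $\kappa$ in it such that $e=\kappa Z_s$ is not in the kernel. Then $\kappa DH_{t_*}(\zeta_*)e=\ell e$ with $\ell\in\mathbb R\setminus\{0\}$.

In the chart $U$, the iterate $F_t^{n+M}$ is represented by $R_t=\mu(t)^MH_t$. By (4), the equation $\mu(t)^MZ(t,s)=\zeta(t,s)$ has solutions $(t_M,s_M)=(t_*,s_*)+O(r^{-M})$. The point $P=\zeta(t_M,s_M)$ is fixed by $R=R_{t_M}$. Its multipliers are $0$ and $\lambda=r^M(\ell+o(1))$, and it has an unstable eigenvector $e_M\to e$. For large $M$ it is a dissipative saddle, and it continues to a dissipative saddle $P_t$ for $t$ near $t_M\in I$.

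*The unstable manifold of this saddle is fast.* Parametrize it smoothly by $\gamma(t,\beta)$, with
$$R_t(\gamma(t,\beta))=\gamma(t,\lambda(t)\beta),\qquad\gamma(t,0)=P_t,\qquad\partial_\beta\gamma(t_M,0)=e_M.\tag{5}$$
We work at $t=t_M$ and write $\gamma'=\partial_\beta\gamma$. Choose $\beta_0$ so that $\beta_0|e|$ is a quarter of the radius of $U$. Constants in this step are independent of $M$.

The operator $\Pi=\lambda^{-1}DR(P)$ is a projection onto $\mathbb Re_M$ of bounded norm, and the second derivatives of $\lambda^{-1}R$ are bounded. So (5) gives
$$\gamma'(\beta)-e_M=\Pi\big(\gamma'(\beta/\lambda)-e_M\big)+O\big(|\gamma(\beta/\lambda)-P|\,|\gamma'(\beta/\lambda)|\big).$$
For $b\leq\beta_0$, put $\mathcal E(b)=\sup_{0<|\beta|\le b}|\gamma'(\beta)-e_M|/|\beta|$. If $|\gamma'|\le2|e|$ for $|\beta|\le b/|\lambda|$, then $\mathcal E(b)\le C(\mathcal E(b)+1)/|\lambda|$, and hence $\mathcal E(b)\le2C/|\lambda|$. Starting from small $b$ and repeating, we conclude that $\gamma(\beta)\to\zeta_*+\beta e$ in $C^1([-\beta_0,\beta_0])$.

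Now put $\mathcal J(\beta)=r^{-M}\det(\partial_t\gamma,\gamma')$. Differentiating (5) in $t$ and $\beta$ gives
$$\mathcal J(\beta)=r^{-M}\det\big(\partial_tR(\gamma(\beta/\lambda)),\gamma'(\beta)\big)+\lambda^{-1}\det DR(\gamma(\beta/\lambda))\;\mathcal J(\beta/\lambda).\tag{6}$$
At the points $\gamma(\beta/\lambda)$ we have $H_{t_M}=O(r^{-M})$, so $r^{-M}\partial_tR\to\kappa\,\partial_tH(t_*,\zeta_*)$. This partial derivative of $H$ differs from $Z_t$ by an element of $\mathbb RZ_s$. The first term in (6) therefore converges uniformly to $\mathcal J_0=\det(Z_t,Z_s)\ne0$.

Next, $\det DR=|\mu(t_M)|^{2M}\det DH_{t_M}$ vanishes at $P$. Hence $\lambda^{-1}\det DR(\gamma(\beta/\lambda))$ converges uniformly to $\ell'\beta$, where $\ell'=\ell^{-2}\,D(\det DH_{t_*})(\zeta_*)e$.

Using (6) for $|\beta|\le\beta_0/|\lambda|$, we get $\mathcal J\to\mathcal J_0$ uniformly there. Using it once more, we get
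$$\mathcal J(\beta)\longrightarrow\mathcal J_0(1+\ell'\beta)\qquad\text{uniformly for }|\beta|\le\beta_0.$$
On one half of $[-\beta_0,\beta_0]$ we have $\ell'\beta\ge0$. On that half, the speed of the arc $\Psi_t\circ\gamma$ tends to infinity with $M$. Its diameter is bounded below by a constant depending only on $U$, which exceeds $Kt_1$ if $t_1$ is small.

We fix a large $M$. There is then an interval $I'\subset I$ on which $P_t$ is a dissipative saddle and an arc of its unstable manifold is fast at every parameter.

*A curved piece of the stable manifold.* Choose $t_0\in I'$ such that $\arg\mu(t_0)/\pi$ is irrational. Take coordinates $(x,y)$ and a box $\mathcal B$ at $P_t$ as in Section 2, for $t$ near $t_0$. We claim that there are $j\ge0$ and an open set in $\mathbb C$, sent into $\mathcal B$ by $F_t^j\circ\Psi_t$, on which
$$\Phi_t=y\circ F_t^j\circ\Psi_t$$
is a submersion, and on which $\{\Phi_{t_0}=0\}$ is a non-empty curve with nowhere vanishing curvature.

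Let $Y\subset U$ be a small piece of the local stable manifold at $t_0$. If $Y$ is not a segment, take $j=0$. Otherwise, the segments $\mu(t_0)^{-j}Y$ tend to $0$ and their directions are dense. Since $Q_{t_0}\not\equiv0$, the curve $\phi_{t_0}(\mu(t_0)^{-j}Y)$ has non-zero curvature for a suitable $j$. The identity $F_t^j\circ\Psi_t\circ\phi_t(\zeta)=\Psi_t(\mu(t)^j\zeta)$ proves the claim.

Consequently there is an open interval $\mathcal O$ of directions such that, for all $t$ near $t_0$, each direction in $\mathcal O$ is tangent to $\{\Phi_t=0\}$ at a point of non-zero curvature.

*The tangency.* As in [BD2], we use the non-real multiplier to rotate an invariant manifold. Apply Proposition 3.5 at $t_0$ to the fast unstable arc. We obtain a new map $Z$ and a new point $(t_*,s_*)$, with $t_*$ as close to $t_0$ as we wish.

The powers of $\mu(t_0)/|\mu(t_0)|$ are dense in the circle. If $t_*$ is close enough to $t_0$, the set $\mathbb G(t_*)$ therefore meets every arc of the circle as long as $\mathcal O$. Choose $\kappa\in\mathbb G(t_*)$ such that $\kappa Z_s$ has its direction in $\mathcal O$. By (4), the functions
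$$\Delta_M(\alpha,\beta)=\Phi_t\big(\mu(t)^MZ(t,s)\big)$$
converge in $C^2$ to $\Delta_\infty=\Phi_{t_*}\big(\kappa(\alpha Z_t+\beta Z_s)\big)$.

By the choice of $\kappa$, there is a point where $\Delta_\infty=\partial_\beta\Delta_\infty=0$, $\partial_\alpha\Delta_\infty\ne0$ and $\partial^2_\beta\Delta_\infty\ne0$. By the implicit function theorem, $\Delta_M$ has such a point for large $M$.

Finally, $\Delta_M$ is the $y$-coordinate of an iterate of the local unstable manifold of $P_t$, written in a $t$-dependent parametrization of that manifold. The four conditions above do not depend on this parametrization. So $P_t$ unfolds a tangency at a parameter in $I$. $\square$

## 5. Windows in any dimension

We now prove Theorem 1.3. Put $\Lambda=h'(0)=3\pi$, $o=(0,0)$ and $c=(0,\frac14)$. Then $f_k(c)=o=f_k(o)$, $Df_k(c)=0$, and $Df_k(o)=\operatorname{diag}(4,\dots,4,\Lambda)$.

**Lemma 5.1.** *Every invariant measure of $f_k$ has $k$ positive exponents, and $f_k$ is topologically exact.*

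*Proof.* Put $\varrho(y)=\operatorname{dist}(y,\mathbb Z)$ and $\Theta(y)=16\cos^42\pi y$. We have $\partial_ug\ge4\cos^22\pi y$ and $h'=3\pi\cos^32\pi y$. Hence
$$(\partial_ug)^2\ge\Theta,\qquad|h'|^{4/3}\ge\Theta.$$
With $b=|\sin2\pi y|$, we have $1-|h|=(1-b)^2(2+b)/2\le\cos^42\pi y$. Therefore
$$\varrho(h(y))\le\min\big(3\pi\varrho(y),\cos^42\pi y\big).$$
We use the second bound if $\varrho(y)\ge\frac1{14}$. Otherwise we use the first, together with $\cos\frac\pi7>0.9$. In both cases
$$\Theta(y)\,\varrho(y)\ge1.1\,\varrho(h(y)).\tag{7}$$

By recurrence and the ergodic theorem, $\int\log\Theta\ge\log1.1$ for every ergodic measure of $h$ other than $\delta_0$. The same holds for $\delta_0$, since $\Theta(0)=16$. The matrix $Df_k$ is triangular, so its exponents are the averages of $\log\partial_ug$ and $\log|h'|$. They are all positive.

By (7), $h$ expands the metric $\varrho^{-3/4}|dy|$, for which the circle has finite length. Every interval thus has an iterate containing a critical point, and so an iterate containing $0$.

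The fibre maps $g(\cdot,y)$ are coverings, and $g(u,0)=4u$. Every non-empty open set therefore contains a point which is eventually mapped to $o$. The corresponding image of the open set contains a half-neighbourhood $\{|u|<\varepsilon,\ 0\le\pm y<\varepsilon\}$.

Now $h$ maps $[0,\frac14]$ onto $[0,1]$ and $[-\frac14,0]$ onto $[-1,0]$. Use the corresponding inverse branch of $h$, and the inverse branch of $g$ which fixes $0$. After a uniform number of steps, every point of $\mathbb T^k$ has a preimage in that half-neighbourhood. This proves exactness. $\square$

*Proof of Theorem 1.3.* Conjugate by translations so that $o$ is fixed by all $F_t$. In $\mathbb R^k$ we can then write $F_t=f_k+t\mathcal X(t,\cdot)$, where $\mathcal X$ is $C^1$ and $\mathcal X(t,o)=0$. The hypothesis becomes
$$V:=\mathcal X_y(0,c)=X_y(c)+\frac{X_y(o)}{\Lambda-1}\ne0.$$

Let $\psi(\eta)=\lim_n h^n(\eta/\Lambda^n)$ be the Poincaré function of $h$; the limit is locally uniform, with derivatives. The function $\psi$ takes the values $\frac14$ and $-\frac34$ with positive derivative, at points of opposite signs. Hence there is a compact interval $\mathcal T$, of either prescribed sign, on which $\psi'(\tau V)>0$ and across which $\psi(\tau V)$ passes through $\frac14$ modulo $1$.

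For a constant $L$ to be chosen, consider
$$t=\tau\Lambda^{-n},\quad\tau\in\mathcal T;\qquad y=\tfrac14+s,\quad s=\varsigma\Lambda^{-n/3},\quad|\varsigma|\le L;\qquad|u|\le L(4/\Lambda)^n,$$
with the sup norm for $u$. Put $(u_j,y_j)=F_t^{j+1}(u,y)$, where $y_0$ is lifted close to $0$. The estimates below are uniform as $n\to\infty$.

*The critical passage.* Near $c$ we have
$$g=O(|u|^3+s^2|u|),\qquad Dg=O(|u|^2+s^2),\qquad h=1+O(s^4),\qquad h'=-24\pi^4s^3+O(s^5).$$
Since $\Lambda^2>64$, we have $|u|^3+s^2|u|=o(\Lambda^{-n})$ and $|u|^2+s^2=o(4^{-n})$. It follows that
$$\Lambda^n(u_0,y_0)=\tau\mathcal X(0,c)+o(1),$$
and, with $d=\partial_y\mathcal X_y(0,c)$,
$$\begin{pmatrix}4^nI&0\\0&\Lambda^n\end{pmatrix}DF_t(u,y)=\begin{pmatrix}o(1)&o(1)\\O(1)&\tau d-24\pi^4\varsigma^3+o(1)\end{pmatrix}.\tag{8}$$

*The next $n$ iterates.* We have $|h'|\le\Lambda$ and $0\le\partial_ug\le4+Cy^2$. By induction, for $j\le n$,
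$$|y_j|\le C_0\Lambda^{j-n},\qquad|u_j|\le C_04^j\Lambda^{-n},$$
where $C_0$ is independent of $L$ when $n$ is large. Since $\mathcal X(t,o)=0$, we get $y_{j+1}=h(y_j)+O(\Lambda^{j-2n})$. Thus $|y_j-h^j(y_0)|=O(n\Lambda^{j-2n})$, and
$$y_n=\psi(\tau V)+o(1),\qquad\prod_{j<n}\frac{h'(y_j)}\Lambda=\psi'(\tau V)+o(1).$$

At time $j$, rescale tangent vectors by $\operatorname{diag}(4^{n-j}I,\Lambda^{n-j})$. In these coordinates $DF_t(u_j,y_j)$ has the following blocks:

- the upper left block has norm at most $1+O(y_j^2+|t|)$;
- the lower right entry is $h'(y_j)/\Lambda+O(t)$;
- the upper right block is $O\big((4/\Lambda)^{n-j}(|u_j|+|t|)\big)$;
- the lower left block is $O\big(|t|(\Lambda/4)^{n-j}\big)$.

The sum over $j$ of the off-diagonal blocks' norms tends to $0$. The product of these matrices is therefore $\operatorname{diag}\big(O(1),\psi'(\tau V)\big)+o(1)$. Together with (8), this gives
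$$DF_t^{n+1}(u,y)=\begin{pmatrix}o(1)&o(1)\\O(1)&\psi'(\tau V)(\tau d-24\pi^4\varsigma^3)+o(1)\end{pmatrix}.\tag{9}$$

*Conclusion.* Choose $L>C_0$ with $24\pi^4L^3>\max_{\mathcal T}|\tau d|$. On the box of values of $(u,\tau,\varsigma)$, consider the $k+1$ equations
$$u-u_n=0,\qquad y_n-y\equiv0\pmod 1,\qquad\partial y_n/\partial y=0.$$
For large $n$, each component of $u-u_n$ has opposite signs on the corresponding pair of $u$-faces. The second expression, with the appropriate integer subtracted, has opposite signs at the two ends of $\mathcal T$. By (9), the third has opposite signs for $\varsigma=\pm L$. The Poincaré–Miranda theorem gives a solution.

This solution is a fixed point of $F_t^{n+1}$ at which the lower right entry of (9) vanishes. The square of the matrix (9) is then $o(1)$, so the point is a sink for large $n$. Its parameter lies in $\Lambda^{-n}\mathcal T$, and the sign of $\mathcal T$ was arbitrary. $\square$
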